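\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Poly}{\mathrm{Poly}}

\title{The K\"unneth theorem fails for integral quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using the normally complex perturbations of Fukaya--Ono and Parker, Bai and Xu attach integer-valued Gromov--Witten invariants to every closed symplectic manifold. We show that these invariants do not satisfy the product formula. We give toric manifolds $X$ and $Y$ and a genus zero invariant of $X\times Y$ that exceeds the product of the corresponding invariants of $X$ and $Y$ by exactly one. It follows that the cross product does not respect the integral quantum product, for any ring of coefficients, and that the K\"unneth formula for quantum Steenrod operations fails at every prime.
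\end{abstract}

\section{Introduction}

Gromov--Witten invariants are in general rational numbers, because stable maps have automorphisms. Fukaya and Ono \cite{FO} proposed a way to obtain integers. One perturbs the Cauchy--Riemann equation so that it is polynomial in the directions normal to the symmetric curves, and then counts only the solutions without automorphisms. Building on work of Parker \cite{Pa} and on the global Kuranishi charts of Abouzaid, McLean and Smith \cite{AMS}, Bai and Xu \cite{BX1} carried this out for every closed symplectic manifold $W$. Given $m\geq2$, $\beta\in H_2(W;\ZZ)$ and $\alpha_0,\ldots,\alpha_m\in H^*(W;\ZZ)$, we write
\[
\langle\alpha_0,\ldots,\alpha_m\rangle^W_\beta\in\ZZ
\]
for their count of spheres in class $\beta$ with $m+1$ marked points in fixed position. For $m=2$ these are the structure constants of the integral quantum product. Perturbations of this kind underlie Floer theory over $\ZZ$ \cite{BX2} and the quantum Steenrod operations of general symplectic manifolds \cite{BSWX}.

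This paper is about products. For classes of even degree, the product formula is the identity
\begin{equation}\label{product}
\langle\alpha_0\times\alpha_0',\ldots,\alpha_m\times\alpha_m'\rangle^{X\times Y}_{(\beta,\beta')}
=\langle\alpha_0,\ldots,\alpha_m\rangle^X_\beta\cdot\langle\alpha_0',\ldots,\alpha_m'\rangle^Y_{\beta'}.
\end{equation}
The rational invariants satisfy it, by Kontsevich and Manin \cite{KM} and Behrend \cite{Be} for projective varieties, and by Hirschi and Swaminathan \cite{HS} for all closed symplectic manifolds. Bai, Shelukhin, Wilkins and Xu \cite{BSWX} consider the K\"unneth property of quantum Steenrod operations for monotone products. They point out that in general the comparison of virtual cycles is a nontrivial problem, since the moduli space of a product is not the product of the moduli spaces. To our knowledge, whether (\ref{product}) holds for the integer invariants has been open. We show that it does not.

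Fix $m\geq2$ and consider the vector bundles
\[
\nu_X=\mO(-1)^{m+2}\ \text{ on }P_X=\PP^m,\qquad
\nu_Y=\mO(-1,0)\oplus\mO(-1,1)^{m+1}\ \text{ on }P_Y=\PP^m\times\PP^1 .
\]
Let $X=\PP(\mO\oplus\nu_X)$ and $Y=\PP(\mO\oplus\nu_Y)$, with any K\"ahler forms. These are toric manifolds which contain $P_X$ and $P_Y$ as zero sections. Let $A\in H_2(X)$ and $B\in H_2(Y)$ be the classes of a line in $\PP^m$. We write $h$ and $\ell$ for the pull-backs of the hyperplane classes of $\PP^m$ and $\PP^1$, and we put $\alpha=h^m\in H^*(X)$ and $\alpha'=h^{m-1}(h+\ell)\in H^*(Y)$.

\begin{thm}\label{main}
For every $m\geq2$, with $m$ insertions after the first one in each bracket, we have
\[
\langle\alpha\times\alpha',h\times h,\ldots,h\times h\rangle^{X\times Y}_{(2A,3B)}
=\langle\alpha,h,\ldots,h\rangle^X_{2A}\cdot\langle\alpha',h,\ldots,h\rangle^Y_{3B}+1 .
\]
\end{thm}

We record two consequences first. In both, the Novikov variable keeps track of the homology class of a curve. It is equally good to keep track of areas, if the K\"ahler forms have rationally independent periods.

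\begin{cor}
Take $m=2$. For every nonzero commutative ring $\Bbbk$, the cross product
\[
QH^*(X;\Bbbk)\otimes QH^*(Y;\Bbbk)\longrightarrow QH^*(X\times Y;\Bbbk)
\]
does not respect the quantum products defined by the integer invariants.
\end{cor}
\begin{proof}
Pair $(h\times h)*(h\times h)$ and $(h*h)\times(h*h)$ with $\alpha\times\alpha'$. By Theorem \ref{main}, the coefficients of the class $(2A,3B)$ differ by $1$.
\end{proof}

For a prime $p$, the quantum Steenrod operation $QSt_p$ is a $\ZZ_p$-equivariant count of spheres with $p+1$ marked points in fixed position. We use only that the non-equivariant term of $QSt_p(x)$ is the mod $p$ reduction of $\sum_\beta\langle\,\cdot\,,x,\ldots,x\rangle_\beta\,q^\beta$, with $p$ copies of $x$.

\begin{cor}
Let $p$ be a prime and take $m=p$. Then $QSt_p(h\times h)\neq QSt_p(h)\times QSt_p(h)$ on $X\times Y$.
\end{cor}
\begin{proof}
By Theorem \ref{main}, the non-equivariant terms are already different.
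\end{proof}

These statements concern the classical K\"unneth map. They do not rule out an isomorphism of rings that has quantum corrections.

We now describe the proof. Its method comes from Amorim's K\"unneth theorem for Fukaya algebras \cite{Am}, and has two parts. First, one does not perturb the moduli space of the product generically. One pulls back perturbations from the factors, along the map that sends a curve to its two projections. Second, one discards every contribution whose data factor through a space of too small a dimension. For Fukaya algebras this removes all the mixed terms. In our case exactly one survives.

For an orbifold $U$ and a bundle $E$ whose rank is the dimension of $U$, let $n(U,E,s)$ be the integer count of zeros of a section $s$, which we recall in Section \ref{secfop}. The surviving term is computed with the following formula.

\begin{thm}\label{reflection}
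Let $R$ be a compact complex orbifold surface whose points with nontrivial isotropy form disjoint smooth curves $\sigma_j$. Suppose that the isotropy group along $\sigma_j$ is cyclic of order $r_j$ and acts faithfully on the normal line $\nu_j$. Let $L_1,L_2$ be complex line bundles, and suppose that this group acts on $L_i$ as it does on $\nu_j^{k_{ij}}$, with $0<k_{ij}<r_j$. Then
\[
n(R,L_1\oplus L_2,0)=\int_R\Big(c_1(L_1)-\sum_jk_{1j}\sigma_j\Big)\Big(c_1(L_2)-\sum_jk_{2j}\sigma_j\Big).
\]
\end{thm}

The surface we need is the following. Let $Z\to\PP^1$ be the orbifold of cube roots of $\mO(-1)$. Every point of $Z$ has isotropy $\ZZ_3$, which acts faithfully on a line bundle $N$ with $N^3=\mO(-1)$. Let $N_1$ be the sign representation, regarded as a line bundle on $B\ZZ_2=[\mathrm{pt}/\ZZ_2]$. We define
\[
R=\PP(N_1\oplus N)\longrightarrow B\ZZ_2\times Z,
\]
and we let $Q$ be the quotient of $N_1\oplus N$ by the tautological line. Most of the paper is devoted to the next theorem.

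\begin{thm}\label{defect}
The invariant of $X\times Y$ in Theorem \ref{main}, minus the product of the invariants of $X$ and $Y$, equals $n(R,Q\oplus N^2,0)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\ZZ_2\times\ZZ_3\cong\ZZ_6$ acts faithfully by rotations on the fibres of $R$. So the isotropy of $R$ is trivial except along the two sections $\sigma=\PP(N)$ and $\sigma'=\PP(N_1)$. Along $\sigma$ the normal line is $N_1\otimes N^{-1}$ and $Q=N_1$, so the exponents of $Q$ and $N^2$ are $3$ and $4$. Along $\sigma'$ the normal line is $N_1^{-1}\otimes N$ and $Q=N$, so the exponents are $4$ and $2$.

The natural maps $N_1\to Q$ and $N\to Q$ vanish simply on $\sigma'$ and $\sigma$ respectively. In rational cohomology $c_1(N_1)=0$, so $c_1(Q)=\sigma'$ and $c_1(N)=\sigma'-\sigma$. Therefore
\[
c_1(Q)-3\sigma-4\sigma'=-3(\sigma+\sigma'),\qquad c_1(N^2)-4\sigma-2\sigma'=-6\sigma .
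\]
Now $\sigma\cdot\sigma'=0$. Also $\sigma$ is a copy of $\PP^1$ with isotropy of order $6$ and $N^3=\mO(-1)$, so $\sigma\cdot\sigma=-\sigma\cdot c_1(N)=1/18$. Theorem \ref{reflection} gives $n(R,Q\oplus N^2,0)=18\,\sigma\cdot\sigma=1$, and we conclude by Theorem \ref{defect}.
\end{proof}

Here is the mechanism behind Theorem \ref{defect}, in a simplified form. Suppose that the perturbed equations on $X$ and $Y$ each have an isolated solution with a single bubble, containing the same marked point. Suppose that the two bubbles have rotational symmetry of orders $2$ and $3$. Neither solution is counted. The curves in $X\times Y$ that project to this pair form a projective line, which records the relative size of the bubbles. At a general point of this line the two bubbles are the same sphere, and a symmetry would have to preserve both maps. There is no such symmetry, because $2$ and $3$ are coprime. So this line does contribute to the integer count. In the actual example the solutions with symmetry of order $3$ come in a family $Z$, and the line becomes the surface $R$. The moduli space of $Y$ also contains curves with symmetry of order $2$. We remove them by pulling back a perturbation from a space whose dimension is less than the number of equations.

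Section \ref{secfop} reviews normally complex perturbations. Section \ref{secgw} reviews the integer invariants and expresses them in terms of an obstruction bundle. In Section \ref{secprod} we prove Theorem \ref{defect}, assuming three propositions on the moduli spaces, and in Section \ref{secmod} we prove those propositions. The appendix contains the proofs of Theorem \ref{reflection} and of three lemmas on the integer count.

\medskip
\noindent{\bf Conventions:} $\PP(V)$ is the space of lines in $V$. Dimensions and ranks are complex, except in Section \ref{secfop}. The \emph{free locus} of an orbifold is the set of points with trivial isotropy. The \emph{moving part} of a representation is the sum of its nontrivial isotypic components. Short exact sequences of complex vector bundles are split smoothly without comment.

\section{Normally complex perturbations}\label{secfop}

We recall what we need from \cite{FO,Pa,BX1,BX2}.

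\begin{defn}
A \emph{chart} $(U,E,s)$ consists of an oriented effective orbifold $U$, an oriented vector bundle $E$, a continuous section $s$ with compact zero set, and a normal complex structure. The latter is a compatible choice, for each subgroup $G$ of a local group, of invariant complex structures on the moving parts of $TU$ and $E$ along the fixed set $U^G$. The \emph{stabilization} of the chart by a complex vector bundle $\pi:K\to U$ is $(K,\pi^*(E\oplus K),(\pi^*s,\tau))$, where $\tau$ is the tautological section.
\end{defn}

A complex vector bundle over a complex orbifold has an obvious normal complex structure, which is the one we always use.

To perturb $s$, one first chooses a \emph{straightening}. This is a metric on $U$ and a connection on $E$ that give compatible tubular neighbourhoods of the fixed sets. It can be chosen separately on the summands of $E$, and it can be extended from a neighbourhood of a closed set. Near a point with isotropy $G$ it gives coordinates $(x,v)\in U^G\times V$ and a splitting $E=E^G\oplus V'$, where $V$ and $V'$ are the moving parts.

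Let $\Poly$ be the space of $G$-equivariant complex polynomial maps $V\to V'$ of degree at most some large number. The variety
\[
\mZ=\{(v,P)\in V\times\Poly\ :\ P(v)=0\}
\]
has a canonical Whitney stratification. Its singular locus is a union of strata.

\begin{defn}
A smooth section is \emph{FOP-transverse} if near each point it has the form
\[
(x,v)\longmapsto\big(s_0(x,v),\ f(x,v)(v)\big)\in E^G\oplus V',
\]
where $f$ is a smooth invariant map to $\Poly$ and $(s_0,v,f)$ is transverse to the strata of $\{0\}\times\mZ$.
\end{defn}

On the free locus this is ordinary transversality.

\begin{thm}[Bai--Xu \cite{BX1,BX2}]\label{BX}
Let $(U,E,s)$ be a chart.
\begin{itemize}
\item[{\bf(a)}] The section $s$ has arbitrarily $C^0$-small FOP-transverse perturbations. If $s$ is already FOP-transverse near a closed set, it can be left unchanged near that set.
\item[{\bf(b)}] The zeros of such a perturbation in the free locus form a pseudocycle of dimension $\dim U-\operatorname{rank}E$. Its integral homology class does not depend on the straightening or the perturbation.
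\item[{\bf(c)}] This class is unchanged by shrinking $U$ around $s^{-1}(0)$, by stabilization, by homotopies of the normal complex structure, and by homotopies of $s$ whose zeros stay in a compact set.
\item[{\bf(d)}] The product of two FOP-transverse sections is FOP-transverse on the product chart.
\end{itemize}
\end{thm}

When $\dim U=\operatorname{rank}E$, the pseudocycle is a finite signed set, and we denote its count by $n(U,E,s)$. This number is additive over decompositions of $s^{-1}(0)$ into disjoint compact sets. It is multiplicative for products of charts, by (d). If $U$ is compact, it does not depend on $s$.

The next three lemmas are proved in the appendix.

\begin{lem}\label{cut}
Let $(U,E,0)$ be a chart with $U$ compact. Let $e:U\to M$ be a smooth map to a closed oriented manifold, transverse to a closed oriented submanifold $M'$ of codimension $\dim U-\operatorname{rank}E$. Then the image under $e$ of the class of the chart has intersection number $n(e^{-1}(M'),E,0)$ with $M'$.
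\end{lem}

\begin{lem}\label{clean}
Let $U$ be a complex orbifold and $E$ a complex bundle with $\operatorname{rank}E=\dim U$. Let $s$ be a smooth section whose zero set is a compact effective complex suborbifold $R$. Suppose that the derivative of $s$ is a complex linear injection of the normal bundle of $R$ into $E|_R$, with cokernel $E'$. Then $n(U,E,s)=n(R,E',0)$.
\end{lem}

\begin{lem}\label{sign}
Let $\ZZ_2$ act on $V=\CC^k$ by $-1$, where $k\geq1$. Then $n([V/\ZZ_2],V,\mathrm{id})=0$.
\end{lem}

\section{Integer Gromov--Witten invariants}\label{secgw}

\subsection{The definition}

Abouzaid, McLean and Smith \cite{AMS} present the space $\oM_{0,m+1}(W,\beta)$ of genus zero stable maps as $s^{-1}(0)/G$. Here $G$ is a compact unitary group acting on a thickening $\mT$, and $s$ is an equivariant section of a bundle $E_1\oplus\mathcal H$ over $\mT$. We use the following features of their construction.

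A point of $\mT$ consists of a marked nodal curve, a framing, a map $u$ to $W$, and a perturbation term $\eta$, subject to $\bar\partial u+\eta=0$. The term $\eta$ lies in the fibre of the complex vector bundle $E_1$. A framing is a basis of sections of a positive line bundle on the curve, and the framings of a given curve form a torsor under the complexification $G_\CC$. The space $\mathcal H=i\,\mathrm{Lie}(G)$ consists of Hermitian matrices. The section is $s=(\eta,\log H)$, where $H$ is the Gram matrix of the framing.

The framing maps the curve to a projective space. This defines a topological submersion, with smooth fibres, from $\mT$ to a complex manifold $\mathcal F$ of such curves. It gives the tangent microbundle of $\mT$ the structure of a vector bundle, and one chooses a stable equivariant smoothing of $\mT$ that induces this structure. A stable complex structure comes from deforming the linearized Cauchy--Riemann operator to its complex linear part.

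After stabilization, the quotient by $G$ is a chart in the sense of Section \ref{secfop}. Bai and Xu \cite{BX1} push its class forward to $W^{m+1}\times\oM_{0,m+1}$ by evaluation and stabilization of the domain, and show that the result is independent of all choices. The number $\langle\alpha_0,\ldots,\alpha_m\rangle^W_\beta$ is the pairing of this class with $\alpha_0\times\cdots\times\alpha_m$ and the Poincar\'e dual of a point of $\oM_{0,m+1}$.

\subsection{Obstruction bundles}

The usual obstruction bundle formula has the following analogue.

\begin{prop}\label{obstruction}
Let $W$ be a smooth projective variety, and let $P\subset W$ be a product of projective spaces with normal bundle $\nu$, such that $H_2(P)\to H_2(W)$ is injective. Let $\beta\in H_2(P)$. Suppose that every genus zero stable map $u:C\to W$ of class $\beta$ has image in $P$ and satisfies $H^0(C,u^*\nu)=0$. Let $\Ob$ be the bundle over $\oM=\oM_{0,m+1}(P,\beta)$ with fibres $H^1(C,u^*\nu)$. Then the integer invariants of $W$ in class $\beta$ are those of the chart $(\oM,\Ob,0)$.
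\end{prop}
\begin{proof}
We use the integrable complex structure of $W$. Since $H^1(C,u^*TP)=0$, the space $\oM$ is a smooth complex orbifold, and the nodes of its curves can be smoothed independently \cite{FP}. The locus $\mT_0=\{\eta=0\}\subset\mT$ is the principal $G_\CC$-bundle of framings over $\oM$. It is a complex manifold and it maps submersively to $\mathcal F$.

Along $\mT_0$ the linearized operator is the Dolbeault operator of $u^*TW$. It is complex linear, with kernel $H^0(C,u^*TP)$ and cokernel $H^1(C,u^*\nu)$. Writing $T^v$ for tangent spaces along the fibres over $\mathcal F$, we get an exact sequence of complex vector bundles
\[
0\longrightarrow T^v\mT_0\longrightarrow T^v\mT|_{\mT_0}\xrightarrow{\ d\eta\ }E_1\longrightarrow\Ob\longrightarrow0 .
\]
Thus $\eta$ vanishes cleanly along $\mT_0$ in each fibre, with normal bundle $K=\operatorname{im}d\eta$.

An equivariant fibrewise tubular neighbourhood identifies a neighbourhood of $\mT_0$ with a neighbourhood of the zero section of $K$. For the smooth structure of $K$, the map to $\mathcal F$ is a smooth submersion with the given fibres. So this is one of the allowed smoothings. Close to $\mT_0$, the linear homotopy from $\eta$ to its derivative creates no new zeros. Hence our Kuranishi chart is, up to homotopy, the stabilization by $K$ of $(\mT_0,\Ob\oplus\mathcal H,(0,\log H))$.

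After another homotopy, $H$ is the Gram matrix for a smooth Hermitian metric. Polar decomposition then gives $\mT_0\cong\{H=1\}\times\mathcal H$, with $\{H=1\}/G=\oM$. So the chart is stably $(\oM,\Ob,0)$. Its stable complex structure is that of $T\mT-\mathrm{Lie}(G_\CC)-E_1$, which by the exact sequence is that of $T\oM-\Ob$. We conclude by Theorem \ref{BX}(c).
\end{proof}

\section{The count on $X\times Y$}\label{secprod}

In this section we prove Theorem \ref{defect}. We begin by writing the three invariants as counts on explicit orbifolds.

\begin{lem}
Proposition \ref{obstruction} applies to $(X,P_X,2A)$, to $(Y,P_Y,3B)$, and to their product.
\end{lem}
\begin{proof}
The divisor at infinity of $X$ defines a morphism to a projective space, given by $(x,[w_0:w])\mapsto[w_0:x_iw_j]$. It contracts $P_X$ and is injective elsewhere. This divisor has degree zero on $A$, so a connected curve of class $dA$ with $d>0$ lies in $P_X$. The fibres of $Y\to\PP^1$ are copies of $X$, and a connected curve of class $3B$ lies in one of them, so it lies in $P_Y$. A curve in the product projects to such curves.

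In all three cases $u^*\nu$ is a sum of line bundles that have nonpositive degree on every component and negative total degree. On a connected curve such a line bundle has no nonzero section.
\end{proof}

Fix a smooth rational curve $\Sigma$ with distinct points $z_0,\ldots,z_m$. In $P_X$ choose a point $p_0$ and hyperplanes $H_1,\ldots,H_m$. In $P_Y$ choose the graph $\Gamma$ of a linear embedding $\gamma:\PP^1\to\PP^m$, and divisors $H_i'\times\PP^1$ with $H_1',\ldots,H_m'$ hyperplanes. The classes dual to $p_0$ and $\Gamma$ are the restrictions of $\alpha$ and $\alpha'$.

Let $\mM_X$ be the space of stable maps of class $2A$ whose domain stabilizes to $(\Sigma,z_0,\ldots,z_m)$ and whose marked points map to $p_0,H_1,\ldots,H_m$. Define $\mM_Y$ in the same way, with class $3B$ and the constraints in $P_Y$. Define $\mM$ with class $(2A,3B)$ and the products of the constraints.

We take the constraints in general position. By Kleiman's theorem \cite{Kl}, the three spaces are then cut out transversally, and so are their boundary strata. They are compact complex orbifolds, with obstruction bundles $\Ob_X$, $\Ob_Y$ and $\Ob$, and
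\[
\dim\mM_X=\operatorname{rank}\Ob_X=m+2,\qquad\dim\mM_Y=\operatorname{rank}\Ob_Y=2m+4 .
\]
By Proposition \ref{obstruction} and Lemma \ref{cut}, the three invariants in Theorem \ref{main} are
\[
n(\mM,\Ob,0),\qquad n(\mM_X,\Ob_X,0),\qquad n(\mM_Y,\Ob_Y,0).
\]

General position also ensures the following. The point $p_0$ lies on no $H_i$. The hyperplanes $H_i$ meet in a single point $q$. The hyperplanes $H_i'$ meet in a single point $q'$, which is not in the image of $\gamma$. In particular,
\begin{equation}\label{apart}
\text{the marked points of a curve in $\mM_X$ or $\mM_Y$ do not all have the same image.}
\end{equation}

Each of our curves has a \emph{main component}, which is identified with $\Sigma$. The rest of the curve consists of trees attached at distinct points of $\Sigma$. A tree contains the $i$-th marked point if and only if it is attached at $z_i$. Let $D_X\subset\mM_X$ and $D_Y\subset\mM_Y$ be the divisors of curves that have a tree attached at $z_0$.

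Projecting to the two factors and stabilizing defines a holomorphic map
\[
\Pi:\mM\longrightarrow\mM_X\times\mM_Y .
\]
Contracting rational components on which the map is constant does not change $H^1$. Hence $\Ob=\Pi^*(\Ob_X\boxplus\Ob_Y)$.

\begin{prop}\label{projection}
\begin{itemize}
\item[{\bf(a)}] $\Pi$ is an isomorphism over the open set of pairs of curves which do not both have a tree attached at the same point of $\Sigma$.
\item[{\bf(b)}] Consider a pair in which each curve consists of $\Sigma$ and one more component, attached at $z_0$. Over a neighbourhood of this pair, $\Pi$ is the blow-up of $D_X\times D_Y$.
\end{itemize}
\end{prop}

\begin{prop}\label{sectionX}
There are a point $x\in D_X$ and a smooth section $s_X$ of $\Ob_X$ such that:
\begin{itemize}
\item[{\bf(a)}] the curve $x$ has two components and isotropy $\ZZ_2$, and the normal line of $D_X$ at $x$ is $N_1$;
\item[{\bf(b)}] in holomorphic coordinates near $x$, the chart $(\mM_X,\Ob_X,s_X)$ is that of Lemma \ref{sign};
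\item[{\bf(c)}] the other zeros of $s_X$ are finitely many, transverse, and have domain $\Sigma$.
\end{itemize}
\end{prop}

\begin{prop}\label{sectionY}
There are a suborbifold of $D_Y$ isomorphic to $Z$ and a smooth section $s_Y$ of $\Ob_Y$ such that:
\begin{itemize}
\item[{\bf(a)}] the curves in $Z$ have two components, and the normal line of $D_Y$ along $Z$ is $N$;
\item[{\bf(b)}] $s_Y$ vanishes on $Z$, and its derivative is a complex linear injection of the normal bundle of $Z$ into $\Ob_Y|_Z$, with cokernel $N^2$;
\item[{\bf(c)}] $s_Y$ has no other zeros on $D_Y$.
\end{itemize}
\end{prop}

The proofs of these three propositions are in the next section.

\begin{proof}[Proof of Theorem \ref{defect}]
Since $\mM$ is compact, we may compute $n(\mM,\Ob,0)$ with the section
\[
s=\Pi^*(s_X\boxplus s_Y).
\]
Let $x_1,\ldots,x_k$ be the zeros of $s_X$ other than $x$. By Lemma \ref{sign}, the sum of their signs is $n(\mM_X,\Ob_X,0)$. By Proposition \ref{sectionY}(b), the set $Z$ is open in $s_Y^{-1}(0)$. So $S=s_Y^{-1}(0)\setminus Z$ is compact, and by (c) it is disjoint from $D_Y$. The zero set of $s$ is therefore the disjoint union of the preimages of the three compact sets
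\[
\{x_1,\ldots,x_k\}\times s_Y^{-1}(0),\qquad\{x\}\times S,\qquad\{x\}\times Z .
\]

Near the first set, $\Pi$ is an isomorphism by Proposition \ref{projection}(a), since the curves $x_j$ have no trees. This set contributes $n(\mM_X,\Ob_X,0)\cdot n(\mM_Y,\Ob_Y,0)$.

Near the second set $\Pi$ is again an isomorphism, since the only tree of $x$ is attached at $z_0$ and $S$ misses $D_Y$. The chart there is a product in which one factor is the chart of Lemma \ref{sign}. This set contributes zero.

Near the third set, $\Pi$ is the blow-up of $D_X\times D_Y$, by Proposition \ref{projection}(b). The normal bundle of the centre restricts to $N_1\oplus N$ on $\{x\}\times Z$. So the preimage of $\{x\}\times Z$ is the surface $R$, which is effective.

At a point of the exceptional divisor, the kernel of $d\Pi$ is tangent to the fibre. The image of $d\Pi$ is spanned by the tangent space of the centre and the tautological line. Hence $d\Pi$ maps the normal bundle of $R$ injectively into the normal bundle of $\{x\}\times Z$, with cokernel $Q$. The derivative of $s_X\boxplus s_Y$ maps the latter bundle injectively into $\Ob$, with cokernel $N^2$. Both maps are complex linear, and their composition is the derivative of $s$. By Lemma \ref{clean}, the third set contributes $n(R,Q\oplus N^2,0)$.
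\end{proof}

\section{The moduli spaces $\mM_X$, $\mM_Y$ and $\mM$}\label{secmod}

Here we prove Propositions \ref{projection}, \ref{sectionX} and \ref{sectionY}. The first is a standard local description of $\Pi$. For the other two we list the curves with automorphisms, prescribe the sections near them, and use general position on the free locus.

\subsection{Proof of Proposition \ref{projection}}

For (a), let $C_1$ and $C_2$ be the two universal curves, with their contractions to $\Sigma$. Over the open set in question, near each point of $\Sigma$ at least one of the contractions is an isomorphism. So $C_1\times_\Sigma C_2$ is a family of nodal curves. It carries a family of stable maps to $P_X\times P_Y$, which defines an inverse of $\Pi$.

For (b), take orbifold charts $U_1$ and $U_2$ around the two curves, and let $\epsilon_i$ be the smoothing parameter of the node. Let $z$ be an affine coordinate on $\Sigma$ that vanishes at $z_0$. The universal curve over $U_i$ is the blow-up of $U_i\times\Sigma$ along $\{\epsilon_i=z=0\}$. Let $\widetilde U$ be the blow-up of $U_1\times U_2$ along $\{\epsilon_1=\epsilon_2=0\}$.

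Over the part of $\widetilde U$ where $\epsilon_1=t\epsilon_2$, blow up $\widetilde U\times\Sigma$ along $\{\epsilon_2=z=0\}$, and then along $\{t=z/\epsilon_2=0\}$. Over the other part of $\widetilde U$ do the same with the indices exchanged. The two constructions agree on the overlap. We obtain a family of nodal curves on which both ideals $(\epsilon_i,z)$ are invertible. It therefore maps to both universal curves and carries a family of stable maps to $P_X\times P_Y$. This gives a holomorphic map
\[
\widetilde U\longrightarrow\mM':=\mM\times_{\mM_X\times\mM_Y}(U_1\times U_2),
\]
which is equivariant for the two local groups. By (a), it is an isomorphism away from $\{\epsilon_1=\epsilon_2=0\}$.

Consider a point of $\mM'$ over $\{\epsilon_1=\epsilon_2=0\}$. The two bubbles correspond to components of its domain, and both lie on the path from $\Sigma$ to the marked point $z_0$. No other component, except possibly $\Sigma$, is nonconstant. By stability, the domain is $\Sigma$ together with a chain of length one or two. There are two chains of length two, one for each order of the bubbles. A chain of length one is given by an isomorphism of the two bubbles that preserves their two special points, and these isomorphisms form a $\CC^*$. These are exactly the curves over the exceptional line of $\widetilde U$.

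None of these curves has a nontrivial automorphism that is trivial on both projections. So $\mM'$ is a complex manifold, and $\widetilde U\to\mM'$ is a holomorphic bijection. It is therefore an isomorphism. \qed

\subsection{Curves with automorphisms}

We write $d$ for the degree in $\PP^m$. Thus $d=2$ on $\mM_X$ and $d=3$ on $\mM_Y$.

\begin{lem}\label{aut}
A curve $u: C\to P_X$ in $\mM_X$, or $u:C\to P_Y$ in $\mM_Y$, with a nontrivial automorphism is of one of the following types.
\begin{itemize}
\item[{\bf(i)}] The automorphism group is cyclic of order $d$. The map is constant on $\Sigma$, and there is exactly one other component. It covers a line $d$ times, and is totally ramified at the node and at a marked point.
\item[{\bf(ii)}] We have $d=3$ and the automorphism group has order $2$. Among the fixed nodes on whose smoothing parameter the involution acts by $-1$, exactly one divides $C$ into two parts of positive degree.
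\end{itemize}
\end{lem}
\begin{proof}
Call the smallest connected subcurve containing the marked points the \emph{spine}. Call the connected pieces of the rest of $C$ the \emph{tails}. The spine contains $\Sigma$, and it has positive degree by (\ref{apart}). Each tail has positive degree by stability, and a tail of degree one is a single component. An automorphism is the identity on $\Sigma$, and it acts on every other component of the spine by a rotation. We distinguish three cases, according to the total degree of the tails.

Suppose there are no tails. Every component other than $\Sigma$ then has two special points, so it is nonconstant, and the order of its group of rotations divides its degree. As $d\leq3$, only one of these groups is nontrivial. If its order is $d$, we have type (i). Otherwise $d=3$, and the only nontrivial automorphism is an involution of a component of degree two.

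Suppose the tails have degree one. The tail, and the component to which it is attached, are fixed pointwise. The remaining components other than $\Sigma$ are nonconstant, of total degree at most $d-1$. Again $d=3$, and the only nontrivial automorphism is an involution of a component of degree two.

Suppose the tails have degree two. Then $d=3$ and the spine has degree one. A nontrivial automorphism is either the deck involution of an irreducible tail, or it exchanges two lines attached to one constant component. There is at most one such automorphism.

So in every case other than (i) we have $d=3$, and there is a single involution. The components on which it is not the identity form a connected curve $T$ of degree two. One component of $T$ is rotated by an angle $\pi$, and $T$ meets the rest of $C$ only at fixed points of this rotation. These are the fixed nodes at which the involution acts by $-1$ on the smoothing parameter. The rest of $C$ has degree one, so exactly one of them has positive degree on both sides.
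\end{proof}

Next consider the curves of type (i) whose bubble contains $z_0$. The other marked points lie on the constant main component, so the node maps to $q$ or $q'$ in $\PP^m$. Let $L$ be the tangent line of the bubble at the node. The automorphism group acts faithfully on $L$. The smoothing parameter takes values in $L\otimes T_{z_0}\Sigma\cong L$, so $L$ is the normal line of $D_X$ or $D_Y$.

\begin{lem}\label{weights}
Over a family of such curves, the moving part of the tangent bundle of $\mM_X$ or $\mM_Y$ is
\[
L\oplus\big(L^{-1}\oplus\cdots\oplus L^{-(d-1)}\big)^{m+1},
\]
and $H^1(C,u^*\mO_{\PP^m}(-1))\cong L\oplus\cdots\oplus L^{d-1}$.
\end{lem}
\begin{proof}
The node has constant image in $\PP^m$, so the fibre of $u^*\mO(1)$ at the node is a trivial line bundle over the family. Filtering sections on the bubble by their order of vanishing at the node gives
\[
H^0(C,u^*\mO(1))\cong\CC\oplus L^{-1}\oplus\cdots\oplus L^{-d}.
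\]
The same filtration for the canonical bundle of the bubble twisted by $u^*\mO(1)$, together with Serre duality, gives the formula for $H^1$.

The tangent space of the moduli space is built from $H^0(C,u^*TP)$ and the deformations and infinitesimal automorphisms of $C$. By the Euler sequence, $H^0(C,u^*T\PP^m)=H^0(C,u^*\mO(1))^{m+1}/\CC$. The following are all invariant: the factor $\PP^1$ of $P_Y$, the infinitesimal rotation of the bubble, the moduli of $\Sigma$, the constraints, and $L^{-d}$. The smoothing of the node contributes $L$. This gives the stated moving part.
\end{proof}

\subsection{Proof of Proposition \ref{sectionX}}

By Lemma \ref{aut}, a curve in $\mM_X$ with automorphisms is of type (i). Suppose its bubble contained $z_i$ with $i\geq1$. Since $m\geq2$, the constant main component would contain $z_0$ and some $z_j$ with $j\geq1$. This would give $p_0\in H_j$, which is false. So the bubble contains $z_0$, and it is the double cover of the line through $p_0$ and $q$ branched at these two points. We call this curve $x$. It satisfies (a), with $L=N_1$.

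By Lemma \ref{weights}, the moving parts of $T_x\mM_X$ and of the fibre of $\Ob_X$ both have dimension $m+2$. So $\ZZ_2$ acts by $-1$ on both spaces. Choose holomorphic coordinates and a trivialization of $\Ob_X$ that linearize the action, and let $s_X$ be the identity map near $x$. This gives (b).

The complement of $x$ is a manifold. We extend $s_X$ so that it is transverse to zero there, and also along every boundary stratum. These strata have dimension less than the rank of $\Ob_X$, so they contain no zeros other than $x$. This gives (c). \qed

\subsection{Proof of Proposition \ref{sectionY}}

All nontrivial isotropy groups of $\mM_Y$ have prime order. So the curves of type (i) and those of type (ii) form disjoint compact suborbifolds.

We begin with type (i). Such a curve lies in $D_Y$ exactly when its bubble contains $z_0$. It is then determined by its image $y\in\PP^1$, since the bubble is the triple cover of the line through $\gamma(y)$ and $q'$ branched at these two points. These curves form a connected component of the locus of type (i), with coarse space $\PP^1$ and isotropy $\ZZ_3$.

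The line bundle $L^3$ is the tangent space at $q'$ of the image line. Regarding points of $\PP^m$ as lines in $\CC^{m+1}$, this is $\mathrm{Hom}(q',\gamma(y))\cong\mO_{\PP^1}(-1)$. Hence the component is isomorphic to $Z$, with $L=N$. This proves (a).

By Lemma \ref{weights}, the normal bundle of $Z$ is
\[
V=N\oplus(N^{-1}\oplus N^{-2})^{m+1}.
\]
Since $\mO_{\PP^1}(1)=N^{-3}$, the same lemma and the definition of $\nu_Y$ give
\[
\Ob_Y|_Z\cong(N\oplus N^2)\otimes\big(\CC\oplus(N^{-3})^{m+1}\big)
=N\oplus N^2\oplus(N^{-2}\oplus N^{-1})^{m+1}\cong V\oplus N^2 .
\]
On a tubular neighbourhood of $Z$, we define $s_Y$ by the inclusion $V\to V\oplus N^2$. This proves (b).

Now let $F$ be the locus of curves of type (ii). Each of them has the distinguished node of Lemma \ref{aut}. Its smoothing parameter is anti-invariant, so it vanishes along $F$. Thus the node persists in $F$, with the same degrees on its two sides. Evaluation at this node is therefore a smooth map
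\[
e:F\longrightarrow P_Y .
\]

The node divides $C$ into connected curves $C'$ and $C''$, of degrees two and one. Consider the sequence
\[
0\longrightarrow u^*\nu_Y\longrightarrow u^*\nu_Y|_{C'}\oplus u^*\nu_Y|_{C''}\longrightarrow(\nu_Y)_{e(u)}\longrightarrow0 .
\]
Both curves have positive degree, so the middle term has no nonzero sections. The connecting homomorphism is then an injective map of vector bundles over $F$,
\[
e^*\nu_Y\longrightarrow\Ob_Y|_F .
\]
The bundle $\nu_Y$ has rank $m+2$, while $P_Y$ has dimension $m+1$. So $\nu_Y$ has a smooth section without zeros. We pull it back by $e$ and take its image in $\Ob_Y|_F$. The result extends to a section $s_Y$ without zeros on a neighbourhood of $F$.

Finally, we extend $s_Y$ smoothly from smaller neighbourhoods of $Z$ and $F$ to all of $\mM_Y$. Outside $Z\cup F$, the divisor $D_Y$ lies in the free locus, where it is a finite union of submanifolds of dimension less than the rank of $\Ob_Y$. The zeros of $s_Y$ on $D_Y\setminus Z$ form a compact subset of the free locus. A small perturbation supported near this subset removes them. This proves (c). \qed

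\appendix
\section{Properties of the integer count}

\begin{proof}[Proof of Lemma \ref{cut}]
Let $U'=e^{-1}(M')$. Its normal bundle is pulled back from $M'$, so the isotropy groups act trivially on it. A neighbourhood of $U'$ is therefore locally the product of $U'$ and a disc, and $E$ is a pull-back from $U'$ there.

Choose a straightening and an FOP-transverse section on $U'$, and pull them back to this neighbourhood. The section remains FOP-transverse. Extend it to $U$ by Theorem \ref{BX}(a). Near $U'$, its free zeros form a disc bundle over the finite set of free zeros in $U'$. So the limit set of the pseudocycle avoids $U'$, and the pseudocycle meets $M'$ transversally in the points counted by $n(U',E,0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clean}]
Let $K$ be the normal bundle of $R$. Identify a neighbourhood of $R$ with a neighbourhood of the zero section of $K$, and identify $E$ with the pull-back of $E'\oplus K$. We can do this so that the identifications are complex linear along $R$ and the derivative of $s$ is the inclusion of $K$.

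Close to $R$, the normal complex structure is then homotopic to that of the total space of $K$. The linear homotopy from $s$ to $(0,\tau)$ has no zeros off $R$. By Theorem \ref{BX}(c), our chart has the same count as the stabilization of $(R,E',0)$ by $K$, and hence as $(R,E',0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sign}]
Use the flat straightening, and take $f$ to be constant and equal to $\mathrm{id}\in\Poly$. By the inverse function theorem, $\mZ$ coincides with the smooth variety $\{0\}\times\Poly$ near $(0,\mathrm{id})$. The map $v\mapsto(v,\mathrm{id})$ is transverse to it. So the section is FOP-transverse, and its only zero is not in the free locus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reflection}]
Choose a straightening whose connection preserves $L_1$ and $L_2$, and an FOP-transverse section $s=(s_1,s_2)$. Fix $j$, and write $r=r_j$ and $k_i=k_{ij}$. Along $\sigma_j$ we have $V=\CC$ and $V'=L_1\oplus L_2$. The equivariant polynomial maps are
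\[
P(v)=\big(v^{k_1}P_1(v^r),\ v^{k_2}P_2(v^r)\big).
\]
So $\mZ$ is the union of the two smooth varieties $\{v=0\}$ and $\{P_1(v^r)=P_2(v^r)=0\}$. They meet in
\[
\{v=0,\ P_1(0)=P_2(0)=0\}.
\]
This set is the singular locus of $\mZ$, so it is a union of strata. It has codimension three in $V\times\Poly$. Since $R$ has dimension two, the transverse map $(v,f)$ avoids it. Therefore, near $\sigma_j$,
\[
s_i=v^{k_i}\varphi_i,
\]
where $(\varphi_1,\varphi_2)$ is smooth and has no zeros on $\sigma_j$.

The normal coordinate $v$ is the tautological section of $\nu_j$ over the tubular neighbourhood. It extends to a section $v_j$ of a line bundle $\mathcal N_j$ on $R$, which vanishes only on $\sigma_j$, and $c_1(\mathcal N_j)=\sigma_j$. Then $\varphi_i=s_i\prod_jv_j^{-k_{ij}}$ is a smooth section of
\[
L_i'=L_i\otimes\bigotimes_j\mathcal N_j^{-k_{ij}} .
\]
The zeros of $(\varphi_1,\varphi_2)$ all lie in the free locus. They are exactly the free zeros of $s$, with the same signs. Their number is the Euler number $\int_Rc_1(L_1')c_1(L_2')$.
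\end{proof}

\end{document}
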